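\documentclass[12pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eqdf}{\triangleq}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}

\begin{document}

\title{Undecidability of the Convergence of\\ the Min-Sum and Sum-Product Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

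\begin{abstract}
Belief-propagation (BP) need not converge when the factor graph has cycles. Many sufficient conditions for convergence are known, but no exact condition has been found. We prove that no exact condition can be checked by an algorithm: convergence from the standard initialization is undecidable for both the sum-product and the min-sum algorithm, even on one fixed factor graph.

For the sum-product algorithm, this holds for binary variables and strictly positive rational factors, with any amount of damping. Without damping, it also holds for strictly positive pairwise models with four states and degree at most four.

For the min-sum algorithm, it holds for zero-one programs with constraints $x_u+x_v\leq 1$ and $x_u+x_v\geq 1$ on a fixed bipartite graph. These programs are totally unimodular, and their linear programming (LP) relaxations have a unique optimal solution. Nevertheless, it is undecidable whether the min-sum algorithm ever outputs this solution, and no computable function of the weights bounds the number of iterations it needs when it does.
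\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the problem of determining whether belief-propagation converges on a given graphical model. BP has two main variants~\cite{Pea88}. The \emph{sum-product} algorithm estimates marginal distributions, and the \emph{min-sum} (or max-product) algorithm looks for an optimal assignment. Both are exact on trees. On graphs with cycles they may succeed, settle on a wrong answer, or oscillate forever.

A long-standing goal is a criterion that tells these outcomes apart. For maximum weight matching such a criterion is provided by linear programming. One may hope that a richer criterion, based perhaps on LP relaxations, graph covers or spectral radii, covers all models. Our main result is that no decidable criterion does.

\paragraph{Previous Work.}
The sum-product algorithm converges on positive models with a single cycle~\cite{Wei00}. Sufficient conditions for general graphs were derived from uniqueness of Gibbs measures~\cite{TJ02} and from contraction estimates~\cite{IFW05,MK07}. Damping is a common remedy for oscillations~\cite{MWJ99}. Finding an approximate fixed point of BP by other means is a different problem, studied in~\cite{Shi12}.

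The min-sum algorithm solves maximum weight matching in pseudo-polynomial time if the LP relaxation has a unique optimum that is integral, and fails if there is a fractional optimum~\cite{BSS08,BBCZ11,SMW11}. The positive part was extended to min-cost flows~\cite{GSW12} and to a general class of programs with at most two constraints per variable~\cite{PS17}. Even and Halabi~\cite{EH13} extended the negative part to all packing problems and all covering problems with zero-one matrices, and pointed to the analysis of BP beyond trees as a major open problem. A tight LP relaxation does not guarantee success for independent sets~\cite{SSW09} or for minimum cuts (see~\cite{TGZF11}).

We know of no earlier undecidability result for BP. Piecewise linear maps and recurrent neural networks can simulate Turing machines~\cite{KCG94,SS95}. Recently, Korda~\cite{Kor26} and Shevchenko \emph{et al.}~\cite{SLL26} proved that stability of an equilibrium of a polynomial vector field is undecidable. Those results concern all the trajectories of a flow near a point. For positive models we need instead a statement about one prescribed orbit of a polynomial map of a cube into its interior, and we prove it directly.

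\paragraph{Our Results.}
(1)~Convergence of the sum-product algorithm is undecidable for strictly positive binary models on a fixed factor graph (Theorem~\ref{thm:sp}). One reduction serves all damping parameters. Here the messages stay in a compact set on which the update rule is analytic.
(2)~Without damping, the same holds for strictly positive pairwise models with four states and degree at most four (Theorem~\ref{thm:pair}).
(3)~Both convergence and correctness of the min-sum algorithm are undecidable for totally unimodular programs that mix packing and covering constraints (Theorem~\ref{thm:ms}). The same proof covers the sum-product algorithm on these binary pairwise models. The min-sum problem becomes decidable if only one of the two constraint types is present (Observation~\ref{obs:dec}).

As in~\cite{EH13}, all results refer to parallel updates and to uniform (i.e., zero) initial messages. We leave open the cases of Ising models with finite couplings and of parity-check decoders.

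\paragraph{Techniques.}
The main obstacle to computing with BP is that every edge carries messages in both directions, so the output of a gate disturbs its inputs. We overcome this in two ways.

For positive models we use conditional probability tables as factors. As in a Bayesian network without evidence~\cite{Pea88}, the backward messages then remain uniform, and the forward messages iterate a polynomial map. We design a map that searches for solutions of a Diophantine equation. Its unknowns are the frequencies of resonators, which respond only when their frequencies are close to integer multiples of a base frequency. The frequencies are scanned slowly, with a precision that improves forever. Every time a solution is found, one coordinate of the map travels around a circle. (A different Fourier-analytic encoding of Diophantine equations appears in~\cite{SLL26}.)

For the min-sum algorithm we add a rapidly growing reference signal to both inputs of every subtraction. The reference absorbs the backward messages and cancels in the forward direction. This yields a neural network that runs a counter machine. If the machine halts, an even faster signal drives all variables to the optimum. Finally, a graph cover brings the constraints to packing and covering form. The fact that BP cannot distinguish a graph from its covers is used similarly in~\cite{VK05,RT13,EH13}.

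\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $x^+\eqdf\max\{x,0\}$. We write $x=y\pm E$ if $|x-y|\leq E$. For a polynomial $P$, let $\|P\|_1$ denote the sum of the absolute values of its coefficients. The set of neighbors of a vertex $v$ is denoted by $\calN(v)$.

\subsection{Factor Graph Models and Mixed Programs}
A \emph{factor graph} is a bipartite graph on variable vertices $v$ and factor vertices $C$. A \emph{model} on it specifies a finite alphabet and a function $\phi_v(x_v)>0$ for every $v$, and a function $\psi_C(\vx_{\calN(C)})\geq0$ for every $C$. A model is \emph{positive} if all these values are positive rationals. It is \emph{binary} if all alphabets have size two, and \emph{pairwise} if every factor vertex has two neighbors.

\begin{definition}[mixed program]
Consider a simple graph whose edges are divided into packing edges and covering edges, and an integral weight vector $\vw$ on its vertices. The \emph{mixed program} maximizes $\vw^T\cdot\vx$ over zero-one vectors, subject to $x_u+x_v\leq1$ for every packing edge and $x_u+x_v\geq1$ for every covering edge.
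\end{definition}
The LP relaxation allows $x_v\in[0,1]$. If the graph is bipartite, then the constraint matrix is totally unimodular. In the model of a zero-one program, $\phi_v(x_v)=2^{w_vx_v}$ and $\psi_C$ is the indicator function of the constraint $C$.

\subsection{Counter Machines and Diophantine Equations}
A \emph{two-counter machine} has two counters with values in $\N$ and finitely many states, including a start state and a different halting state. Every non-halting state is of one of two types. An \emph{incrementing} state increments a specified counter and moves to a specified state. A \emph{branching} state moves to one state if a specified counter is zero, and otherwise decrements this counter and moves to another state. We assume that every step changes the state; this is arranged by alternating between two copies of the non-halting states.

\begin{theorem}[\cite{Min67}]\label{thm:minsky}
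There is a two-counter machine for which the set $\calH$ of all $n\in\N$ such that the machine halts from the counter values $(n,0)$ is undecidable.
\end{theorem}

We fix this machine. Since $\calH$ is recursively enumerable, the Davis--Putnam--Robinson--Matiyasevich theorem gives the following.

\begin{theorem}[\cite{Mat93}]\label{thm:dprm}
There is an integer polynomial $D(n,\xi_1,\ldots,\xi_k)$ such that $n\in\calH$ if and only if $D_n\eqdf D(n,\cdot)$ has a zero in positive integers.
\end{theorem}

We fix $D$ as well, and denote its degree by $d$. Note that $k,d\geq1$.

\section{The Sum-Product and Min-Sum Algorithms}\label{sec:alg}

\subsection{The Algorithms}
The sum-product algorithm with damping parameter $\alpha\in(0,1]$ starts with uniform distributions $\mu^{(0)}_{C\to v}$. Iteration $t\geq1$ computes the distributions
\begin{align*}
\mu^{(t)}_{v\to C}(x_v)&\propto\phi_v(x_v)\prod_{C'\in\calN(v)\setminus\{C\}}\mu^{(t-1)}_{C'\to v}(x_v),\\
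\hat\mu^{(t)}_{C\to v}(x_v)&\propto\sum_{\vx_{\calN(C)\setminus\{v\}}}\psi_C(\vx_{\calN(C)})\prod_{u\in\calN(C)\setminus\{v\}}\mu^{(t)}_{u\to C}(x_u),\\
\mu^{(t)}_{C\to v}&=(1-\alpha)\,\mu^{(t-1)}_{C\to v}+\alpha\,\hat\mu^{(t)}_{C\to v}.
\end{align*}
The undamped algorithm has $\alpha=1$. The \emph{belief} of $v$ is the distribution proportional to $\phi_v\prod_{C\in\calN(v)}\mu^{(t)}_{C\to v}$. The min-sum algorithm is obtained by setting $\alpha=1$, replacing the sum by a maximum, and taking logarithms.

For zero-one programs we represent a message by $m_{C\to v}\eqdf\log_2\big(\mu_{C\to v}(1)/\mu_{C\to v}(0)\big)$. The \emph{field} of $v$ is $H_v\eqdf w_v+\sum_Cm_{C\to v}$. The \emph{output} $\hat x_v$ is $1$ if $H_v>0$ and $0$ if $H_v<0$; ties may be broken arbitrarily. Let $h_u\eqdf H_u-m_{C\to u}$, evaluated in the previous iteration. For $\alpha=1$, the messages of a constraint $C$ on two variables are
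\begin{equation}\label{eq:rules}
\begin{aligned}
x_u+x_v\leq1:&\quad m_{C\to v}=-g(h_u),\\
x_u+x_v\geq1:&\quad m_{C\to v}=g(-h_u),\\
x_u\leq x_v:&\quad m_{C\to v}=g(h_u),\qquad m_{C\to u}=-g(-h_v).
\end{aligned}
\end{equation}
Here $g(x)=x^+$ for min-sum and $g(x)=\log_2(1+2^x)$ for sum-product. In both cases $g$ is continuous and nondecreasing, $x^+\leq g(x)\leq x^++1$, and $g(x)\to0$ as $x\to-\infty$.

\subsection{Main Results}
The proof of the following theorem appears in Sections~\ref{sec:map} and~\ref{sec:sp}.

\begin{theorem}[positive models]\label{thm:sp}
There are a factor graph $G$ and an algorithm that, given $n\in\N$, constructs a positive binary model on $G$ on which the sum-product algorithm behaves as follows for every $\alpha\in(0,1]$.
\begin{enumerate}
\item If $n\notin\calH$, then all messages and beliefs converge.
\item If $n\in\calH$, then the belief of some variable has two limit points whose total variation distance is at least $1/4$.
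\end{enumerate}
\end{theorem}

The next theorem is proved in Appendix~\ref{app:pair}.

\begin{theorem}[pairwise models]\label{thm:pair}
For $\alpha=1$, Theorem~\ref{thm:sp} also holds with positive pairwise models in which every variable has four states and degree at most four.
\end{theorem}

The proof of the third theorem appears in Sections~\ref{sec:program} and~\ref{sec:ms}.

\begin{theorem}[mixed programs]\label{thm:ms}
There are a bipartite graph with packing and covering edges, a zero-one vector $\vx^*$, and a vector $\vw(n)$ of integer polynomials of degree at most two with the following properties. For every $n\in\N$, the vector $\vx^*$ is the unique optimal solution of the LP relaxation with weights $\vw(n)$. Moreover, for both the min-sum algorithm and the undamped sum-product algorithm:
\begin{enumerate}
\item If $n\in\calH$, then the beliefs converge, and $\hat\vx=\vx^*$ in all but finitely many iterations.
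\item If $n\notin\calH$, then neither the beliefs nor the outputs converge, and $\hat\vx\neq\vx^*$ in every iteration.
\end{enumerate}
\end{theorem}

\begin{corollary}
On each of the three fixed graphs, convergence is undecidable, and the set of real parameters for which the beliefs converge is not semialgebraic. In Theorem~\ref{thm:ms}, no computable function of $\vw$ bounds the number of iterations needed to reach $\vx^*$ in the executions that reach it.
\end{corollary}
\begin{proof}
A test for convergence, or a computable bound, would decide $\calH$. In each construction the parameters are semialgebraic functions of $n$. A semialgebraic region of convergence would therefore make $\calH$ finite or cofinite.
\end{proof}

Theorem~\ref{thm:ms} needs both types of constraints, and Theorem~\ref{thm:sp} has no analogue for min-sum.

\begin{observation}\label{obs:dec}
Convergence of the min-sum algorithm is decidable for mixed programs with only one type of edge. It is also decidable for models in which all values of $\log_2\phi_v$ and $\log_2\psi_C$ are integers.
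\end{observation}
\begin{proof}
In the first case, Equation~\eqref{eq:rules} shows that the messages are integers of one sign and of absolute value at most $\max_v|w_v|$. In the second case, the logarithmic ratios in a message sent by $C$ are integers bounded by $\max\log_2\psi_C-\min\log_2\psi_C$. Hence there are finitely many configurations, and one can run the algorithm until one repeats.
\end{proof}

\section{Polynomial Maps as Message Passing}\label{sec:poly}

In this section we show that the sum-product algorithm can iterate any rational polynomial map of a cube into its interior. The first lemma is a classical fact about Bernstein polynomials (see, e.g.,~\cite{GS12}). We include a proof because we need its uniformity.

\begin{lemma}\label{lem:bern}
Let $\eta>0$, and let $\Phi:[0,1]^q\to[\eta,1-\eta]^q$ be a polynomial map with rational coefficients and degree at most $r$. Let $M\geq r$ be an integer with $M\geq2r^2\max_j\|\Phi_j\|_1/\eta$. One can compute rational tables $T_j:\{0,1\}^{q\times M}\to[\eta/2,1-\eta/2]$ such that $\mathbb{E}[T_j(\sigma)]=\Phi_j(\vp)$ whenever the bits $\sigma_{il}$ are independent and $\Pr[\sigma_{il}=1]=p_i$.
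\end{lemma}
\begin{proof}
Let $K_i\eqdf\sum_l\sigma_{il}$. Obtain $T_j$ from $\Phi_j$ by replacing each monomial $\prod_ip_i^{e_i}$ with $\prod_i\binom{K_i}{e_i}/\binom{M}{e_i}$. The expectation of this product is the monomial. Comparing sampling with and without replacement, the $i$th ratio differs from $(K_i/M)^{e_i}$ by at most $e_i^2/M$. Hence $|T_j(\sigma)-\Phi_j(K/M)|\leq r^2\|\Phi_j\|_1/M\leq\eta/2$.
\end{proof}

\begin{lemma}\label{lem:realize}
For $\Phi$ and $M$ as in Lemma~\ref{lem:bern}, let $\vp(0)=(\frac12,\ldots,\frac12)$ and $\vp(t+1)=(1-\alpha)\vp(t)+\alpha\Phi(\vp(t))$. One can compute a positive binary model, independent of $\alpha$, whose factor graph depends only on $q$ and $M$, such that the following holds. The beliefs in iteration $t$ are the Bernoulli distributions with parameters $p_1(t),\ldots,p_q(t)$. Each message $\mu^{(t)}_{C\to v}$ is either always uniform or always equal to the belief of $v$.
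\end{lemma}
\begin{proof}
Take two banks of variables, each indexed by the pairs $(j,l)$ with $1\leq j\leq q$ and $1\leq l\leq M$, and let $\phi_v\equiv1$. A variable $v$ with index $(j,l)$ has its own factor $C_v$. This factor is adjacent to $v$ and to all variables of the other bank, which we call the \emph{parents} of $v$. If the parents have values $\sigma$, then $\psi_{C_v}$ equals $T_j(\sigma)$ for $x_v=1$ and $1-T_j(\sigma)$ for $x_v=0$.

We prove by induction that $C_v$ sends uniform messages to the parents, and that $\mu^{(t)}_{C_v\to v}(1)=p_j(t)$. Suppose that this holds for $t$. Then in iteration $t+1$ each variable $v$ sends a uniform message to $C_v$, and sends $\mu^{(t)}_{C_v\to v}$ to its other factors. Since $\sum_{x_v}\psi_{C_v}=1$, the messages from $C_v$ to the parents are again uniform. By Lemma~\ref{lem:bern}, $\hat\mu^{(t+1)}_{C_v\to v}(1)=\Phi_j(\vp(t))$, as required.
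\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{A Polynomial Map that Searches for Integer Zeros}\label{sec:map}

Fix the constants
\[
\kappa\eqdf\tfrac1{16},\quad\tau\eqdf\tfrac1{100},\quad b\eqdf d+3,\quad m\eqdf2bk+4d,\quad a\eqdf m+b+1,\quad N\eqdf2ka+1.
\]
A point $\vx$ has one real coordinate $s$ and complex coordinates $z_0,\ldots,z_k,f,u_1,\ldots,u_k,y$. Each complex coordinate is regarded as two real ones. Let $\xi_j\eqdf\re z_j/s^2$ for $1\leq j\leq k$. Then $s^{2d}D_n(\xi)$ is a polynomial in the coordinates, and so are
\[
L\eqdf s^{4d}\big(1-2D_n(\xi)^2\big)\prod_{j=1}^k|u_j|^2-s^{m+1},
\qquad
\lambda\eqdf\frac{L}{32\cdot4^{m+1}\|L\|_1}.
\]
Both have degree $m+1$. Let $\delta_0\eqdf s^{b+1}$, let $\delta_j\eqdf s^{ja}$ for $1\leq j\leq k$, and let $\delta_y\eqdf\lambda+(\im y)^2/128$. Define a polynomial map $V$ by
\begin{align*}
V_s&=-s^N,\\
V_{z_j}&=z_j\big(\kappa(s^2-|z_j|^2)+\ii\delta_j\big)&&(0\leq j\leq k),\\
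V_f&=-f\,(s+\kappa|f|^2)+\tau z_0\,(s+f),\\
V_{u_j}&=u_j\big(-s^{2b-1}-\kappa|u_j|^2+\ii s^{b-1}\re z_j\big)+s^{3b-2}f&&(1\leq j\leq k),\\
V_y&=y\big(\kappa(1-|y|^2)+\ii\delta_y\big).
\end{align*}
The coordinate $s$ is a slowly vanishing scale, and each $z_j$ is an oscillator. The signal $f$ contains all the harmonics of $z_0$. It drives the resonator $u_j$, which is tuned to $\xi_j$ times the frequency of $z_0$. The detector $y$ rotates while $\lambda$ is positive and is blocked while $\lambda$ is negative, as in the neuron model of~\cite{EK86}.

The initial point $\vx(0)$ has $s=z_0=\cdots=z_k=\tau$, $f=u_1=\cdots=u_k=0$ and $y=1$. Let $\mathcal B$ be the box centered at $\vx(0)$ with half-width $2\tau$ for $s$, half-width $3$ for every real part, and half-width $2$ for every imaginary part. On $\mathcal B$ all real coordinates are at most $4$ in absolute value, so $|\lambda|\leq1/32$ and $|\delta_y|\leq1/16$.

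\begin{claim}\label{claim:box}
The map $\vx\mapsto\vx+V(\vx)$ sends $\mathcal B$ into a compact subset of its interior that does not depend on $n$.
\end{claim}
\begin{proof}
Since $N$ is odd, $s-s^N$ maps $[-\tau,3\tau]$ into its interior. A complex coordinate $\zeta$ satisfies $|\zeta|^2\leq20$ on $\mathcal B$. Write its image as $\zeta(1-\kappa|\zeta|^2)+P_\zeta$. The first term has modulus at most $8/\sqrt{27}<1.55$. From $|\zeta|\leq4.5$, $|s|\leq0.03$ and $|\delta_y|\leq1/16$ we get $|P_\zeta|\leq0.4$ in all cases. The disc $|\zeta|\leq1.95$ lies in the interior of the rectangle over which $\zeta$ ranges.
\end{proof}

Fix $n$ and $\alpha\in(0,1]$, and consider the orbit
\begin{equation}\label{eq:orbit}
\vx(t+1)=\vx(t)+\alpha V(\vx(t)).
\end{equation}
By convexity it stays in $\mathcal B$. We omit the argument $t$, and mark values at time $t+1$ by a prime. Asymptotic notation refers to $t\to\infty$, with constants that may depend on $n$ and $\alpha$. Note that $s$ decreases to $0$ and that $s'/s=1-\alpha s^{N-1}$.

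\begin{claim}\label{claim:track}
Let $c>0$, $1\leq p<N-1$ and $q\geq0$. If a nonnegative sequence satisfies $e'\leq(1-cs^p)e+O(s^{p+q})$, then $e=O(s^q)$.
\end{claim}
\begin{proof}
Let $r\eqdf e/s^q$. Since $(s/s')^q=1+o(s^p)$, there is a constant $K$ such that eventually $r'\leq(1-cs^p/2)r+Ks^p$. From then on $\max\{r,2K/c\}$ does not increase.
\end{proof}

\begin{lemma}[oscillators]\label{lem:osc}
Let $(\zeta,r,\omega)$ be $(z_j,s,\delta_j)$ or $(y,1,\delta_y)$, and let $e\eqdf|\zeta|^2/r^2-1$. At all times $0\leq e\leq1$ and
\begin{equation}\label{eq:radial}
e'\leq(1-\alpha\kappa r^2)e+11\alpha\omega^2.
\end{equation}
The increment of the argument of $\zeta$ has the sign of $\omega$, and its absolute value is between $\alpha|\omega|/2$ and $2\alpha|\omega|$.
\end{lemma}
\begin{proof}
Initially $e=0$. Suppose that $0\leq e\leq1$, and let $c\eqdf\alpha\kappa r^2\leq1/16$. Then $\zeta'=\zeta(1-ce+\ii\alpha\omega)$, so
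\[
1+e'=(r/r')^2(1+e)\big((1-ce)^2+\alpha^2\omega^2\big).
\]
We have $1\leq(1+e)(1-ce)^2\leq1+(1-c)e$. We also have $1\leq(r/r')^2\leq1+3\alpha\omega^2$, because $s^{N-1}\leq\delta_j^2$. These bounds give $e'\geq0$ and Equation~\eqref{eq:radial}. Since $11\omega^2\leq\kappa r^2$, it follows that $e'\leq1$. The argument changes by $\arctan\big(\alpha\omega/(1-ce)\big)$, which satisfies the stated bounds.
\end{proof}

Let $\theta_j$ and $\theta_y$ denote the real-valued arguments of $z_j$ and $y$, obtained by adding up these increments. For $z_j$, Claim~\ref{claim:track} gives $e=O(\delta_j^2/s^2)=O(\delta_j)$. Consequently,
\begin{equation}\label{eq:osc}
z_0=s\,\ee^{\ii\theta_0}\big(1+O(\delta_0)\big),\qquad
\theta_0'-\theta_0=\alpha\delta_0+O(\delta_0^2),\qquad
\xi_j=\frac{\cos\theta_j}{s}+O(s^{a-1}).
\end{equation}
Let $\rho\eqdf s^{d+1}$ and $v_j\eqdf u_j/s^b$, and define
\[
F(\theta)\eqdf\sum_{l\geq1}\tau^l\ee^{\ii l\theta},\qquad
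U(\theta,\xi,\rho)\eqdf\sum_{l\geq1}\tau^l\ee^{\ii l\theta}\,\frac{\rho}{\rho+\ii(l-\xi)}.
\]
As a function of $\xi$, the modulus of $U$ has a peak of width about $\rho$ at every positive integer.

\begin{lemma}[resonators]\label{lem:res}
For $1\leq j\leq k$, we have $v_j=U(\theta_0,\xi_j,\rho)+O(s)$. Moreover, all coordinates other than $y$ tend to zero.
\end{lemma}
\begin{proof}
We begin with $f$. On $\mathcal B$ we have $\kappa|f|^2\leq13/16$, and by Lemma~\ref{lem:osc}, $|z_0|\leq\sqrt2s$. Hence $|f'|\leq(1-\alpha s/2)|f|+O(s^2)$, and $f=O(s)$ by Claim~\ref{claim:track}. Let $e\eqdf f-sF(\theta_0)$. The term $sF(\theta_0)$ changes by $O(s^3)$ in one step, and $F=\tau\ee^{\ii\theta}(1+F)$. Together with Equation~\eqref{eq:osc}, this gives
\[
e'=\big(1-\alpha s(1-\tau\ee^{\ii\theta_0})\big)e+O(s^3).
\]
By Claim~\ref{claim:track}, $f/s=F(\theta_0)+O(s)$.

Let $\varepsilon\eqdf s^{2b-1}=\delta_0\rho$. The update of $u_j$ is
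\[
u_j'=\big(1-\alpha\varepsilon-\alpha\kappa|u_j|^2+\ii\alpha\delta_0\xi_j\big)u_j+\alpha\varepsilon s^b\cdot f/s.
\]
We have $\kappa|u_j|^2\leq13/16$ and $(\delta_0\xi_j)^2=O(s^{2b})=O(s\varepsilon)$. So the multiplier eventually has modulus at most $1-\alpha\varepsilon/2$, with or without the term $\alpha\kappa|u_j|^2$. By Claim~\ref{claim:track}, $u_j=O(s^b)$. This proves the second assertion. It also gives $|u_j|^2=O(s\varepsilon)$, and therefore
\begin{equation}\label{eq:v}
v_j'=(1-\alpha\varepsilon+\ii\alpha\delta_0\xi_j)\,v_j+\alpha\varepsilon F(\theta_0)+O(s\varepsilon).
\end{equation}

We show that $U(\theta_0,\xi_j,\rho)$ satisfies the same recurrence. Comparing Fourier coefficients gives the identity
\[
\delta_0\,\partial_\theta U=(-\varepsilon+\ii\delta_0\xi)\,U+\varepsilon F.
\]
The first two derivatives of $U$ in $\theta$ are bounded uniformly, and its derivatives in $\xi$ and in $\rho$ are $O(1/\rho)$. By Equation~\eqref{eq:osc}, $\xi_j$ and $\rho$ change by $O(s^{a-1})$ in one step. Hence $U$ changes by $\alpha\delta_0\partial_\theta U+O(\delta_0^2)+O(s^{a-1}/\rho)$. Both error terms are $O(s\varepsilon)$, since $\delta_0^2=s^{2b+2}$ and $s^{a-1}/\rho=s^{m+2}$. Subtracting from Equation~\eqref{eq:v}, we obtain $|v_j-U|'\leq(1-\alpha\varepsilon/2)|v_j-U|+O(s\varepsilon)$. Claim~\ref{claim:track} completes the proof.
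\end{proof}

\subsection{Oscillation of Sum-Product - Proof of Theorem~\ref{thm:sp}}\label{sec:sp}

By definition, $\lambda$ is a positive constant multiple of
\begin{equation}\label{eq:L}
L=s^m\Big(\big(1-2D_n(\xi)^2\big)\prod_{j=1}^k|v_j|^2-s\Big).
\end{equation}

\begin{lemma}\label{lem:no}
If $n\notin\calH$, then the orbit~\eqref{eq:orbit} converges.
\end{lemma}
\begin{proof}
We first show that eventually $\lambda<0$. Suppose that some $\xi_j$ is at distance at least $s^d$ from all positive integers. Then $|U|\leq\rho/s^d=s$, so $v_j=O(s)$ by Lemma~\ref{lem:res}. The other $v_i$ are bounded, and hence $L\leq s^m(O(s^2)-s)<0$. Otherwise, $\xi$ is within $s^d$ of a vector $\nu$ of positive integers in every coordinate. Since $\xi=O(1/s)$, we have $D_n(\xi)-D_n(\nu)=O(s^d\cdot s^{1-d})=O(s)$. As $|D_n(\nu)|\geq1$, the factor $1-2D_n(\xi)^2$ is negative, and again $L<0$.

Once $\lambda<0$, Lemma~\ref{lem:osc} gives $\theta_y'-\theta_y\leq\sin^2\theta_y/32$. Thus $\theta_y$ cannot cross a multiple of $\pi$ upwards, and so it is bounded from above.

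Fix $0<\gamma<\pi/4$. By Lemma~\ref{lem:res}, $\lambda\to0$. Hence from some time $t_\gamma$ on, two facts hold: (i)~$\theta_y$ never decreases by more than $\gamma$ in a step; (ii)~$\theta_y$ increases by at least a fixed positive amount whenever its distance from $\pi\Z$ is at least $\gamma$. It follows that, for every integer $l$, the inequality $\theta_y\geq l\pi-2\gamma$ persists once it holds after time $t_\gamma$. Take the largest $l$ for which it ever holds after $t_\gamma$. By~(ii) and the maximality of $l$, the argument stays below $l\pi+\gamma$. So eventually $|\theta_y-l\pi|\leq2\gamma$.

Since $\gamma$ is arbitrary, $\theta_y$ converges to a multiple of $\pi$. Then $\delta_y\to0$, and $|y|\to1$ by Equation~\eqref{eq:radial}. Hence $y$ converges. The other coordinates tend to zero.
\end{proof}

\begin{lemma}\label{lem:yes}
If $n\in\calH$, then each of the inequalities $\re y\geq0.9$ and $\re y\leq-0.9$ holds infinitely often.
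\end{lemma}
\begin{proof}
Let $\nu$ be a zero of $D_n$ in positive integers. Start at an arbitrary late time, and let $\sigma$ be the value of $s$ at this time. During the next $\sigma^{-ka-1}$ steps, $s$ decreases by at most $\sigma^{N-ka-1}\leq\sigma^a$. Throughout this period, $\theta_j$ advances by $\Theta(\sigma^{ja})$ per step, for $1\leq j\leq k$.

Call $\arccos(\nu_j\sigma)$ modulo $2\pi$ the \emph{target} of $\theta_j$. Wait until $\theta_k$ passes its target, then until $\theta_{k-1}$ passes its target, and so on down to $\theta_1$. The wait for $\theta_j$ takes $O(\sigma^{-ja})$ steps, during which each $\theta_i$ with $i>j$ moves by $O(\sigma^a)$. At the end, all $k$ arguments are within $O(\sigma^a)$ of their targets.

Consider the following $\lceil\sigma^{-m-1}\rceil$ steps, which still belong to the period above. During these steps the arguments stay within $O(\sigma^{a-m-1})=O(\sigma^b)$ of their targets. By Equation~\eqref{eq:osc}, $\xi_j-\nu_j=O(\sigma^{b-1})=o(\rho)$. Lemma~\ref{lem:res} now gives $|v_j|=\tau^{\nu_j}+o(1)$, and clearly $D_n(\xi)=o(1)$. By Equation~\eqref{eq:L}, $\delta_y\geq\lambda=\Omega(\sigma^m)$. Hence $\theta_y$ increases by $\Omega(1/\sigma)$ in total, which exceeds $2\pi$ if the starting time is late enough. Its increments are at most $1/8$ and $|y|\geq1$, so the lemma follows.
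\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Rescale $\mathcal B$ to a unit cube. The point $\vx(0)$ becomes $(\frac12,\ldots,\frac12)$, and $\vx\mapsto\vx+V(\vx)$ becomes a rational polynomial map $\Phi$. The dimension, degree and coefficients of $\Phi$ are bounded independently of $n$. By Claim~\ref{claim:box}, the hypotheses of Lemma~\ref{lem:bern} hold with $\eta$ and $M$ independent of $n$. Lemma~\ref{lem:realize} gives a positive binary model on a fixed factor graph, whose beliefs follow the rescaled orbit~\eqref{eq:orbit}. Part~(1) follows from Lemma~\ref{lem:no}. Part~(2) follows from Lemma~\ref{lem:yes}, because $\re y$ ranges over an interval of length $6$ and $1.8/6>1/4$.
\end{proof}

\subsection{A Program that Simulates a Counter Machine}\label{sec:program}

The notation of Sections~\ref{sec:map} and~\ref{sec:sp} is no longer in use. We first construct a \emph{base program} with constraints of the forms $y_u\leq y_v$ and $y_u+y_v\leq1$. A constraint may be repeated, in which case each copy is a separate factor vertex.

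\paragraph{The machine in linear form.}
Let $T\in\{1,2,\ldots,\infty\}$ be the halting time on input $n$, and let $\mathbf n(t)=(n_1(t),n_2(t))$ be the counters at time $t\leq T$. For each state $p$ we introduce the \emph{test} ``the state is $p$''. For each branching state $p$ we also introduce the test ``the state is $p$ and its counter is zero''. Let $\chi_\ell(t)\in\{0,1\}$ be the value of test $\ell$ at time $t$.

The indicator that a given transition is taken is a test or a difference of two tests. Hence, for $t<T$, the indicator that the next state is $p$ is an integer linear form $Q_p(\chi(t))$. Likewise, $n_j(t+1)=n_j(t)+P_j(\chi(t))$ for an integer linear form $P_j$. For a test of the first kind let $L_\ell(\chi,\mathbf n)\eqdf Q_p(\chi)$. For a test of the second kind, with counter $j$, let $L_\ell(\chi,\mathbf n)\eqdf Q_p(\chi)-n_j-P_j(\chi)$. Then
\begin{equation}\label{eq:tests}
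L_\ell(\chi(t),\mathbf n(t))=1\ \text{ if }\chi_\ell(t+1)=1,\qquad
L_\ell(\chi(t),\mathbf n(t))\leq0\ \text{ otherwise.}
\end{equation}

\paragraph{Cells.}
The \emph{working cells} are a hub $r$, a unit $s$, two counters $c_1,c_2$, and two cells $\ell',\ell''$ for each test $\ell$. Let $h$ denote the cell $\ell'$ of the test for the halting state. The remaining cells are a \emph{switch} $z$ and a \emph{partner} $\bar\imath$ for each working cell $i$.

For a vector $X$ indexed by cells, write $S\eqdf X_s$, $C_j\eqdf X_{c_j}$ and $B_\ell\eqdf X_{\ell'}-X_{\ell''}$. With integers $\Lambda,\Gamma$ specified below, define the linear forms
\begin{gather*}
I_r\eqdf\Lambda X_r,\qquad I_s\eqdf2S,\qquad I_{c_j}\eqdf2C_j+2P_j(B),\\
I_{\ell'}\eqdf6L_\ell(B,C)-2S,\qquad I_{\ell''}\eqdf6L_\ell(B,C)-4S.
\end{gather*}
Let $J_i\eqdf I_i-X_z-X_{\bar\imath}$ and $J_{\bar\imath}\eqdf0$ for each working cell $i$, and let $J_z\eqdf\Gamma X_z+X_h-S$. Let $J_{ij}$ denote the coefficient of $X_j$ in $J_i$.

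\paragraph{Constraints.}
Each cell $i$ has three variables: $i$ itself, and two \emph{relays} $i^+$ and $i^-$. They are subject to
\[
y_{i^+}\leq y_i,\qquad y_{i^-}+y_i\leq1.
\]
An \emph{arc} from a cell $j$ to a relay $b$ is a constraint $y_j\leq y_b$; we then say that $j$ \emph{feeds} $b$. There are $(J_{ij})^+$ arcs from $j$ to $i^+$ and $(-J_{ij})^+$ arcs from $j$ to $i^-$. In addition, there are four arcs from the hub to every relay.

Let $\Delta_0$ bound both the number of cells and the number of arcs entering any relay other than $r^+$ and $z^+$. This bound does not depend on $\Lambda$ or $\Gamma$. Set
\[
\Lambda\eqdf6\Delta_0+3,\qquad\Delta\eqdf\Lambda+4,\qquad\Gamma\eqdf100\Delta.
\]
At most $\Delta$ arcs enter any relay other than $z^+$. Let $A$ be the total number of arcs, and let $E\eqdf10A$.

\paragraph{Weights.}
Let $W\eqdf W_0(n+1)$, where $W_0\geq100\Gamma E$ is an integer constant fixed in Lemma~\ref{lem:sim}. The working cells have weights
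\[
w_r=(n+1)W,\quad w_s=W,\quad w_{c_1}=nW,\quad w_{c_2}=0,\quad w_{\ell'}=\chi_\ell(0)W,\quad w_{\ell''}=0.
\]
We may assume that the start state is incrementing (prepend an increment and a decrement), so that $\chi(0)$ does not depend on $n$. Partners have weights $w_{\bar\imath}=w_i+1$. The switch and the relays that it feeds have weight $1$. All other relays have weight $-1$.

\begin{claim}\label{claim:lp}
Let $\vy^*$ equal $1$ on the partners, the switch, and the relays fed by the switch, and $0$ elsewhere. Then $\vy^*$ is the unique optimal solution of the LP relaxation of the base program.
\end{claim}
\begin{proof}
The switch feeds $z^+$ and the relays $i^-$ of the working cells, and a partner $\bar\imath$ feeds only $i^-$. Hence $\vy^*$ is feasible. Every feasible $\vy$ satisfies $y_i+y_{\bar\imath}\leq1$ for each working cell $i$. So $w_iy_i+(w_i+1)y_{\bar\imath}$ is maximized only by $(y_i,y_{\bar\imath})=(0,1)$. Each remaining term of the objective is maximized only by its value in $\vy^*$.
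\end{proof}

\paragraph{Messages.}
Every constraint joins a cell and a relay. On an arc $e$, denote the message to the relay by $a_e$ and the message to the cell by $-\gamma_e$. On the constraint between $i$ and $b=i^\pm$, denote the message to $i$ by $\pm o_b$ and the message to $b$ by $-\beta_b$. All four quantities are nonnegative. By Equation~\eqref{eq:rules}, two consecutive iterations form a \emph{round}:
\begin{equation}\label{eq:round}
\begin{aligned}
H_i(t)&=w_i+o_{i^+}(t-1)-o_{i^-}(t-1)-\textstyle\sum_{e\text{ leaves }i}\gamma_e(t-1),\\
a_e(t)&=g\big(H_i(t)+\gamma_e(t-1)\big)&&(e\text{ leaves }i),\\
\beta_{i^\pm}(t)&=g\big(o_{i^\pm}(t-1)\mp H_i(t)\big),\\
o_b(t)&=g\big(w_b+\textstyle\sum_{e\text{ enters }b}a_e(t)\big),\\
\gamma_e(t)&=g\big(\beta_b(t)-w_b-\textstyle\sum_{e'\text{ enters }b,\ e'\neq e}a_{e'}(t)\big)&&(e\text{ enters }b).
\end{aligned}
\end{equation}
The field of a relay $b$ is $w_b+\sum_{e\text{ enters }b}a_e(t)-\beta_b(t)$.

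An execution consists of two independent solutions of~\eqref{eq:round}. In one of them $H_i(t)$ is the field of $i$ in iteration $2t$, and in the other it is the field in iteration $2t+1$. The initial values $o_b(-1)$ and $\gamma_e(-1)$ are zero in the first and $g(\pm1)$ in the second. We use only that they lie in $[0,2]$, so the analysis applies to both. In particular, $H_i(0)=w_i\pm E$.

Let $X_i(t)\eqdf H_i(t)^+$ and $R(t)\eqdf H_r(t)$.

\begin{definition}
Round $t$ is \emph{balanced} if $R(t)\geq w_r/2$, $\gamma_e(t-1)\leq2$ for every arc $e$, $o_{i^-}(t-1)\leq R(t)/2$ for every cell $i$, and $H_i(t)\leq2R(t)$ for every cell $i\neq z$. It is \emph{regular} if, in addition, $H_z(t)\leq2R(t)$.
\end{definition}

Round $0$ is regular. In a balanced round,
\begin{equation}\label{eq:bal}
X_i\leq a_e\leq X_i+3\quad(e\text{ leaves }i),\qquad\beta_b\leq3R-1\quad(b\neq z^-).
\end{equation}
Indeed, $\beta_{i^-}\leq R/2+2R+1$ for $i\neq z$. Moreover, substituting the formula for $H_i$ shows that $\beta_{i^+}\leq g(R/2+2A-w_i)\leq R/2+2A+1$. In a regular round the bound holds for $b=z^-$ as well.

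The next lemma shows that the hub absorbs the backward messages.

\begin{lemma}\label{lem:reg}
If rounds $0,\ldots,t$ are regular, then round $t+1$ is balanced, $R(t+1)\leq(\Lambda+1)R(t)$, and
\begin{align}
H_i(t+1)&=I_i(X(t))-X_z(t)\pm3E\qquad\text{for every working cell }i,\label{eq:work}\\
H_z(t+1)&=\Gamma X_z(t)+X_h(t)-S(t)\pm3E.\label{eq:switch}
\end{align}
\end{lemma}
\begin{proof}
Consider an arc $e$ that enters a relay $b$. At least three other arcs enter $b$ from the hub, and each carries at least $R(t)$. By Equation~\eqref{eq:bal}, $\gamma_e(t)\leq g(0)\leq1$. Also, $o_b(t)$ differs by at most $3A+2$ from the sum, over the arcs entering $b$, of the values $X_j(t)$ at their tails. The four additional hub arcs cancel in $o_{i^+}-o_{i^-}$. Hence $H_i(t+1)=w_i+J_i(X(t))\pm E$ for every cell $i$, and the same holds for the earlier rounds. In particular $X_{\bar\imath}(t)=w_i\pm(E+1)$, and Equations~\eqref{eq:work} and~\eqref{eq:switch} follow.

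Since $X_z(t)\leq2R(t)$, Equation~\eqref{eq:work} gives $6\Delta_0R(t)\leq R(t+1)\leq(\Lambda+1)R(t)$. For $b\notin\{r^+,z^+\}$ we thus have $o_b(t)\leq\Delta_0(2R(t)+3)+2\leq R(t+1)/2$. For $i\notin\{r,z\}$ this implies $H_i(t+1)\leq w_r+1+R(t+1)/2\leq2R(t+1)$. So round $t+1$ is balanced.
\end{proof}

The unit $S$ doubles in every round, which makes the relative errors summable. (Summable errors are also used to simulate counters in~\cite{Kor26}.)

\begin{lemma}[simulation]\label{lem:sim}
If $W_0$ is a sufficiently large constant, then every round $t\leq T$ is regular and satisfies $S(t)=2^tW(1\pm0.01)$. Moreover, for $1\leq t\leq T$ and every test $\ell$,
\[
H_{\ell'}(t)\geq1.6\,S(t)\ \text{ if }\chi_\ell(t)=1,\qquad H_{\ell'}(t)\leq-0.6\,S(t)\ \text{ if }\chi_\ell(t)=0.
\]
\end{lemma}
\begin{proof}
Let $d_j(t)\eqdf|C_j(t)-n_j(t)S(t)|$. We prove the lemma by induction, together with the bounds
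\[
X_z(t)\leq E+1,\qquad B_\ell(t)=\chi_\ell(t)S(t)\pm15E,\qquad d_j(t)\leq K_12^t(n+1).
\]
The constants $K_0,K_1,K_2$ in this proof do not depend on $n$, $t$ or $W_0$. For $t=0$ all assertions follow from $H_i(0)=w_i\pm E$; in particular, $d_j(0)\leq(n+1)E$.

Suppose that they hold up to round $t<T$. Then $X_h(t)\leq E$, so Equation~\eqref{eq:switch} gives $H_z(t+1)<0$. Thus $X_z(t+1)=0$, and round $t+1$ is regular by Lemma~\ref{lem:reg}. In all rounds so far, Equation~\eqref{eq:work} gives $H_i(t+1)=I_i(X(t))\pm5E$. Hence $S(t+1)=2S(t)\pm5E$, and so $S(t+1)=2^{t+1}(W\pm10E)$.

Since $0\leq n_j(t+1)\leq n+t+1$, the equation for $c_j$ gives $d_j(t+1)\leq2d_j(t)+K_0(n+t+1)$. Summing over the rounds gives the bound on $d_j(t+1)$ with $K_1\eqdf E+2K_0$.

Finally, write $S=S(t)$. By linearity,
\[
L_\ell(B(t),C(t))=S\cdot L_\ell(\chi(t),\mathbf n(t))\pm K_22^t(n+1).
\]
Choose $W_0\geq11K_2$, so that the error is at most $S/10$, and apply Equation~\eqref{eq:tests}. If $\chi_\ell(t+1)=1$, then $H_{\ell'}(t+1)\geq3.4S-5E$ and $H_{\ell''}(t+1)\geq1.4S-5E>0$. Hence $B_\ell(t+1)=2S\pm10E=S(t+1)\pm15E$. If $\chi_\ell(t+1)=0$, then both fields are at most $-1.4S+5E$, and $B_\ell(t+1)=0$. In both cases the asserted bound on $H_{\ell'}(t+1)$ follows.
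\end{proof}

\subsection{Convergence to the Optimum - Proof of Theorem~\ref{thm:ms}}\label{sec:ms}

\begin{lemma}\label{lem:halt}
If $T<\infty$, then the field of every variable $v$ of the base program has a limit in $[-\infty,\infty]$. The limit is positive if $y^*_v=1$ and negative if $y^*_v=0$.
\end{lemma}
\begin{proof}
We first show that some round is not regular. By Lemma~\ref{lem:sim} and Equation~\eqref{eq:switch}, $X_z(T+1)\geq0.6S(T)-3E\geq2^{T-1}W$. Assume that all rounds are regular. Then $S(t+1)\leq2S(t)+3E$, so $S(t)+3E\leq2^{t+1}W$ for all $t$. By induction on $t\geq T+1$, Equation~\eqref{eq:switch} gives $X_z(t)\geq2^{t-2}W$ and $X_z(t+1)\geq(\Gamma-8)X_z(t)$. But $R$ grows by a factor of at most $\Lambda+1<\Gamma-8$ per round. This contradicts $X_z\leq2R$.

Let $t_1$ be the first round that is not regular. It is balanced, and $H_z(t_1)>2R(t_1)$. For $t\geq t_1$ let
\[
K(t)\eqdf2R(t_1)(\Gamma/2)^{t-t_1},\qquad M(t)\eqdf3R(t_1)(3\Delta)^{t-t_1}.
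\]
Then $M\leq2K$ and $K/M\to\infty$. Moreover, $\Gamma$ and all weights are at most $M$. We claim that for every $t\geq t_1$,
\begin{equation}\label{eq:take}
H_z\geq K,\qquad a_e\leq M\ \text{ if $e$ does not leave $z$},\qquad\beta_b\leq M\ \text{ if $z$ feeds $b$}.
\end{equation}

For $t=t_1$ this follows from Equation~\eqref{eq:bal}. Suppose that it holds in round $t$. Every arc leaving $z$ has $a_e\geq K$. Hence each of the $\Gamma$ arcs from $z$ to $z^+$ has $\gamma_e\leq g(M-(\Gamma-1)K)\leq1$. There are at most $\Delta$ other arcs leaving $z$, and each has $\gamma_e\leq g(M-1)\leq M$. A relay not fed by $z$ has $o_b\leq g(\Delta M-1)\leq\Delta M$. Thus $o_{z^-}+\sum_{e\text{ leaves }z}\gamma_e\leq3\Delta M$. It follows that
\[
H_z(t+1)\geq\Gamma K-3\Delta M\geq\Gamma K/2,\qquad\beta_{z^+}(t+1)\leq g(3\Delta M-1)\leq3\Delta M.
\]
For a cell $i\neq z$ and an arc $e$ leaving it, both $a_e(t+1)$ and $\beta_{i^-}(t+1)$ are at most $g(w_i+o_{i^+}(t))\leq M+\Delta M+1\leq3\Delta M$. This proves~\eqref{eq:take}.

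We now compute the limits.
\begin{enumerate}
\item The switch and the relays that it feeds have fields of at least $K-M$, which tends to $+\infty$.
\item A working cell $i$ has $o_{i^-}\geq K$. So $H_i(t+1)$, and $H_i(t+1)+\gamma_e(t)$ for each arc $e$ leaving $i$, are at most $(\Delta+1)M-K$. Hence $H_i\to-\infty$ and $a_e\to0$.
\item A relay $b$ that is not fed by $z$ is fed only by working cells. Hence $o_b\to g(-1)$, and the sum of its field and $\beta_b$ tends to $-1$.
\item The only arc leaving a partner $\bar\imath$ has $\gamma_e\leq g(M-K)\to0$. By~(3), $H_{\bar\imath}\to w_{\bar\imath}\geq1$.
\end{enumerate}
For a relay in~(3), the value $\beta_b$ tends to $g(g(-1)\mp w_{\bar\imath})$ if $b=\bar\imath^{\,\pm}$, and to $+\infty$ otherwise. So its field has a negative limit. All these limits are the same for the two solutions of~\eqref{eq:round} that form the execution.
\end{proof}

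\begin{proof}[Proof of Theorem~\ref{thm:ms}]
Consider first the base program. If $n\in\calH$, then by Lemma~\ref{lem:halt} the beliefs converge and the output is eventually $\vy^*$. If $n\notin\calH$, then by Lemma~\ref{lem:sim} all rounds are regular. So the hub always outputs $1$, whereas $y^*_r=0$. Moreover, the machine enters and leaves some state infinitely often. The field of the corresponding cell $\ell'$ is then unbounded from above and from below. Hence neither its output nor its belief converges.

It remains to pass to a mixed program. Number the constraints $0,\ldots,m-1$, and form the following $2m$-lift. Replace each variable $v$ by copies $(v,\pi,l)$ of the same weight, where $\pi\in\{0,1\}$ and $l\in\Z_m$. If constraint $q$ joins a cell $i$ and a relay $b$, then its copies join $(i,\pi,l)$ and $(b,\pi',l+q)$. Here $\pi'=\pi$ for a constraint of the form $y_u+y_v\leq1$, and $\pi'=1-\pi$ for one of the form $y_u\leq y_v$. The resulting graph on the variables is simple and bipartite. By induction on the iterations, every message in the lift equals the corresponding message in the base program.

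Averaging a feasible LP solution of the lift over the copies of each variable gives a feasible LP solution of the base program, whose value is smaller by a factor of $2m$. By Claim~\ref{claim:lp}, every optimal solution of the lift has average $\vy^*$. Since $\vy^*$ is a zero-one vector, its lift is the only such solution.

Finally, substitute $x=y$ for the copies with $\pi=0$. Substitute $x=1-y$ for the copies with $\pi=1$, and negate their weights. Each constraint becomes $x_u+x_v\leq1$ or $x_u+x_v\geq1$. The substitution changes the objective by a constant, and it only negates the fields and the incoming messages of the complemented variables. The theorem follows, with $\vx^*$ the image of the lift of $\vy^*$.
\end{proof}

\appendix

\section{On Pairwise Models of Bounded Degree}\label{app:pair}

We replace the large factors of Lemma~\ref{lem:realize} by circuits of selection gates.

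\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $\Psi$ be the map $\Phi$ from the proof of Theorem~\ref{thm:sp}, rescaled to $[-1,1]^q$, so that the initial point is $\mathbf 0$. By Lemma~\ref{lem:bern}, $\Psi_j(\vx)$ is obtained by substituting coordinates of $\vx$ into a multilinear polynomial $P_j$ with $r=qM\geq2$ arguments. Moreover, $|P_j|\leq1-\eta$ on $\{\pm1\}^r$. Let $\gamma\in(0,1)$ be a rational number that is chosen below.

\emph{Gates.} A \emph{gate} is a variable with states $(a,o)\in\{\pm1\}^2$. It has three \emph{ports}. For port values $S,A,B\in(-1,1)$, the three \emph{port functions} are
\[
1+Sa,\qquad1+Ao\cdot\mathbf 1[a=1],\qquad1+Bo\cdot\mathbf 1[a=-1].
\]
Their product sums to $4$ over the states, whatever the port values are. Under the normalized product, the mean of $o$ is
\[
\tfrac{1+S}2\,A+\tfrac{1-S}2\,B.
\]
We call this mean the \emph{value} of the gate.

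A port is either constant or wired to another gate $u$. The function of a constant port is included in $\phi_v$. A wire is a pairwise factor, equal to the port function with the port value replaced by $\gamma o_u$. All these functions are positive.

Because the product of the port functions has a constant sum, induction shows that all messages directed against the wires remain uniform. The message along a wire from $u$ is proportional to the port function whose value is $\gamma$ times the value of $u$ in the previous iteration. In iteration $0$, all wired ports have value $0$. A \emph{copy gate} has $S$ wired and $(A,B)=(\gamma,-\gamma)$, and so multiplies a value by $\gamma^2$.

\emph{The circuit.} Arrange gates in layers $1,\ldots,L$. Each layer is wired to the previous one, and layer $1$ is wired to layer $L$. For each $j$, the last $r$ layers contain a complete binary tree of gates whose root is in layer $L$. The ports $A,B$ of a tree gate are constant at the leaves and are wired to its children elsewhere. In the $l$th of these $r$ layers, the port $S$ reads the $l$th argument of $P_j$. These arguments are supplied from the $q$ roots by binary trees and paths of copy gates, with a single wire leaving each root. Every gate has degree at most four.

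Let $\tilde P_j$ be the multilinear polynomial whose values on $\{\pm1\}^r$ are the constants at the leaves of tree $j$. One pass through the layers maps the arguments $y_1,\ldots,y_r$ to $\gamma^{e_0}\tilde P_j(\gamma^{e_1}y_1,\ldots,\gamma^{e_r}y_r)$. The exponents depend only on the layout. Choose
\[
\tilde P_j(y_1,\ldots,y_r)\eqdf\gamma^{-e_0}P_j(\gamma^{-e_1}y_1,\ldots,\gamma^{-e_r}y_r).
\]
If $\gamma$ is close enough to $1$, independently of $n$, then all the leaf constants lie in $(-1,1)$. Now one pass computes $\Psi$ exactly.

\emph{The execution.} In iteration $0$, the layers up to and including that of the leaves have the values that they take when $\Psi(\mathbf 0)$ is evaluated. All later layers have value $0$, and these zeros reach the roots unchanged. Hence the sequence of root values consists of $L$ interleaved orbits of $\Psi$, each starting at $\mathbf 0$ or at $\Psi(\mathbf 0)$.

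If $n\notin\calH$, then by Lemma~\ref{lem:no} these orbits have a common limit, and so all messages converge. If $n\in\calH$, consider the root that represents $\re y$. By Lemma~\ref{lem:yes}, its belief in the event $o=1$ has two limit points that differ by at least $0.3$.
\end{proof}

\end{document}
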